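\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\Spr}{\mathcal{S}_N}

\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title{Poset pinball bases without Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


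\begin{abstract}
Harada and Tymoczko proved that certain Schubert classes, selected by the game of poset pinball, restrict to a module basis for the $S^1$-equivariant cohomology of a Peterson variety of classical Lie type. We give a short proof that works in every Lie type. Earlier proofs start from the exact dimensions of the cells in an affine paving. We show that a \textbf{lower bound} on these dimensions is enough, and we obtain the cells and the bound from one system of linear equations. The same argument gives Harada and Tymoczko's basis for subregular Springer varieties of type $A$, together with their lift of the Springer representation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This note has two aims. The first is to give a simpler proof of the basis theorem of Harada and Tymoczko for the \textbf{Peterson variety} $\Y \subseteq G/B$ \cite[Theorem 5.9]{HT17}. For a set $J$ of simple roots, let $v_J$ be the product of the corresponding simple reflections in increasing order. Their theorem says that, in classical Lie type, the $v_J$ are an outcome of a successful game of \textbf{poset pinball}, and that their Schubert classes restrict to an $H^*_{S^1}(\pt)$-module basis of $H^*_{S^1}(\Y)$. Theorem~\ref{theorem:Peterson} proves both assertions in all Lie types. The second aim is to recover, from the same argument, their basis for the \textbf{subregular Springer variety} of type $A$ and their \textbf{equivariant Springer representation} \cite[Theorem 6.7, Corollaries 6.10 and 6.12]{HT17}. We do this in Theorem~\ref{theorem:Springer} and Corollary~\ref{corollary:lift}. Other Hessenberg varieties are not considered here.

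The original proof shows that the classes are triangular at the fixed points, and then compares their degrees with the Betti numbers of $\Y$ by means of \cite[Proposition A.1]{HT11}. The Betti numbers are the deep input, and come from Tymoczko's paving theorem \cite{Tym07}. Drellich \cite[Theorem 3.5]{Dre15} extended this proof to all Lie types using Precup's paving \cite{Pre13}, which rests on the Jacobson--Morozov theorem, a smoothness argument, and a linearization theorem for $\C^*$-actions. Insko and Tymoczko \cite{IT} obtained the paving from rank computations in each Lie type, and introduced an approach to the basis through intersection theory. The shortest earlier proof that we know is the development of that approach by Goldin, Mihalcea, and Singh \cite{GMS}. Following B\u{a}libanu \cite[Section 6]{Bal17}, they describe the cells through centralizers of regular nilpotent elements, whose dimensions are known from Kostant's work \cite{Kos59}. They then use equivariant Borel--Moore homology, its perfect pairing with cohomology, and the positivity of an intersection multiplicity. (Their method also yields a duality theorem and an integral basis, which we do not claim.)

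All of these proofs find the dimensions of the cells before they find the basis. Our observation is that the hard half of that computation can be omitted. In exponential coordinates, the cell indexed by $J$ is the solution space of a homogeneous linear system with $|J|$ more unknowns than equations. It takes work to show that the equations are independent, but none to see that the cell has dimension \emph{at least} $|J|$. This inequality bounds each graded piece of $H^*_{S^1}(\Y)$ from above, triangularity bounds it from below, and the two bounds agree. Freeness, injectivity of restriction to the fixed points, and the Betti numbers then come out as conclusions. We quote no result about Hessenberg varieties or centralizers of nilpotent elements. Apart from elementary facts about roots and the Bruhat order, the proof uses the Bruhat decomposition, the divided difference rule for Schubert classes, and two exact sequences. The triangularity is that of \cite{HT17}, and the description of the cells by centralizers is known; what is new is the one-sided count, and the resulting short path from the definitions to the theorem.

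The whole argument can be seen for $G = SL_3(\C)$. Here $\Y$ meets four Schubert cells. Three of the intersections are a point and two affine lines. The fourth is the set of $x = aE_{12}+bE_{23}+cE_{13}$ with $[x, E_{12}+E_{23}] = 0$, which is one equation in three unknowns. Hence $H^*_{S^1}(\Y)$ vanishes in odd degrees and has dimension at most $1,3,4,4,\ldots$ in degrees $0,2,4,6,\ldots$. The restricted Schubert classes take the following values at the fixed points.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c|c|}
\mbox{fixed point} & p_e & p_{s_1} & p_{s_2} & p_{s_1s_2} \\ \hline\hline
e & 1 & 0 & 0 & 0 \\ \hline
s_1 & 1 & t & 0 & 0 \\ \hline
s_2 & 1 & 0 & t & 0 \\ \hline
s_1s_2s_1 & 1 & 2t & 2t & 2t^2 \\ \hline
\end{array}
\]
The table is triangular, so the multiples of these classes by powers of $t$ already span subspaces of dimension $1,3,4,4,\ldots$. The four classes are therefore a basis.

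Section~\ref{sec:prelim} collects what we need about $G/B$. Section~\ref{sec:count} contains the dimension count and checks the rules of pinball. Peterson varieties are treated in Section~\ref{sec:Peterson} and Springer varieties in Section~\ref{sec:Springer}.

\section{Combinatorial and geometric preliminaries}\label{sec:prelim}

Let $G$ be a connected complex reductive group with Borel subgroup $B$ and maximal torus $T \subseteq B$. Write $\Phi^+$ for the positive roots, $\Delta = \{\alpha_1,\ldots,\alpha_r\}$ for the simple roots (we assume $r \geq 1$), and $\g_\beta$ for the root spaces. The Weyl group $W$ has simple reflections $s_1,\ldots,s_r$, length function $\ell$, and Bruhat order $\leq$.

Cohomology has coefficients in a field $\F$ of characteristic zero. Fix a circle $S^1 \subseteq T$ on which all simple roots restrict to the same nontrivial character; the sum of the positive coroots defines one. If $t$ is the class of this character, then $H^*_{S^1}(\pt) = \F[t]$ with $\deg t = 2$. A root $\beta$ restricts to $\height(\beta)\,t$, where $\height$ denotes height.

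The flag variety $G/B$ is the disjoint union of the \textbf{Schubert cells} $\cell_w = BwB/B$, and the closure of $\cell_w$ is the union of the $\cell_v$ with $v \leq w$. The map
\begin{equation}\label{eq:coordinates}
\n_w := \bigoplus_{\beta>0,\ w^{-1}\beta<0} \g_\beta \longrightarrow \cell_w, \qquad x \longmapsto \exp(-x)\,wB
\end{equation}
is a homeomorphism (see \cite[Section 28]{Hum75}). The circle acts on $\n_w$ with nonzero weights, so its fixed points in $G/B$ are the points $wB$. We write $\sigma(w) \in \F[t]$ for the restriction of an equivariant class $\sigma$ to $wB$.

The \textbf{Schubert class} $\sigma_v \in H^{2\ell(v)}_{S^1}(G/B)$ is the class of the closure of $B^-vB/B$, where $B^-$ is the opposite Borel subgroup. Thus $\sigma_e = 1$, and $\sigma_v(e) = 0$ for $v \neq e$. For $ws_i > w$, the divided difference rule \cite{BGG73, KK86} reads
\begin{equation}\label{eq:recursion}
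\sigma_v(ws_i) - \sigma_v(w) =
\begin{cases}
\height(w\alpha_i)\, t\; \sigma_{vs_i}(w) & \text{if } vs_i < v,\\
0 & \text{if } vs_i > v.
\end{cases}
\end{equation}
Iterating it gives Billey's formula \cite{Bil99}. We need only the following well-known consequence.

\begin{lemma}\label{lemma:values}
We have $\sigma_v(w) \neq 0$ if and only if $v \leq w$.
\end{lemma}

\begin{proof}
We show by induction on $\ell(w)$ that $\sigma_v(w)$ is a nonnegative integer multiple of $t^{\ell(v)}$, nonzero exactly when $v \leq w$. This holds for $w = e$. If $ws_i > w$ then $\height(w\alpha_i) > 0$. So \eqref{eq:recursion} shows that $\sigma_v(ws_i)$ is again such a multiple, nonzero exactly when either $v \leq w$, or $vs_i < v$ and $vs_i \leq w$. By the subword description of Bruhat order, this means $v \leq ws_i$.
\end{proof}

\section{Poset pinball from a dimension count}\label{sec:count}

Let $Z \subseteq G/B$ be a closed $S^1$-stable subvariety, possibly reducible. Put $\J = \{w \in W : wB \in Z\}$, and let $p_v \in H^*_{S^1}(Z)$ be the restriction of $\sigma_v$. Throughout this section $f : \J \to W$ is a map with two properties.
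\begin{enumerate}
\item[(A)] The set $Z \cap \cell_w$ is empty for $w \notin \J$. For $w \in \J$ it is homeomorphic to $\C^{d_w}$ for some $d_w \geq \ell(f(w))$.
\item[(B)] For $w, w' \in \J$ we have $f(w) \leq w'$ if and only if $w \leq w'$.
\end{enumerate}

\subsection{Module bases}

The next result is a one-sided variant of the comparison with Betti numbers in \cite[Proposition A.1]{HT11}.

\begin{proposition}\label{prop:basis}
The classes $\{p_{f(w)}\}_{w \in \J}$ form an $\F[t]$-module basis of $H^*_{S^1}(Z)$, and their images form an $\F$-basis of $H^*(Z)$. The restriction map $H^*_{S^1}(Z) \to H^*_{S^1}(Z^{S^1})$ is injective.
\end{proposition}

\begin{proof}
List $\J$ in an order refining Bruhat order. By (B) and Lemma~\ref{lemma:values}, the matrix $\big(p_{f(w)}(w')\big)$ is triangular with nonzero diagonal. So the $p_{f(w)}$ are a basis of a free graded submodule $M \subseteq H^*_{S^1}(Z)$, on which restriction to the fixed points is injective.

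Build $Z$ by adding the cells $Z \cap \cell_w$ in the same order. Each partial union $Z_k$ is compact, and there are exact sequences $H^m_c(Z_k \setminus Z_{k-1}) \to H^m(Z_k) \to H^m(Z_{k-1})$. Hence $\dim H^m(Z) \leq \#\{w : 2d_w = m\}$. The Gysin sequence
\begin{equation}\label{eq:Gysin}
\cdots \longrightarrow H^{m-2}_{S^1}(Z) \stackrel{t}{\longrightarrow} H^m_{S^1}(Z) \longrightarrow H^m(Z) \longrightarrow H^{m-1}_{S^1}(Z) \stackrel{t}{\longrightarrow} \cdots
\end{equation}
gives $\dim H^m_{S^1}(Z) \leq \dim H^m(Z) + \dim H^{m-2}_{S^1}(Z)$. By induction on $m$, and then by $d_w \geq \ell(f(w))$,
\begin{equation}\label{eq:count}
\dim H^m_{S^1}(Z) \;\leq\; \#\{w : m - 2d_w \in 2\Z_{\geq 0}\} \;\leq\; \#\{w : m - 2\ell(f(w)) \in 2\Z_{\geq 0}\} \;=\; \dim M^m.
\end{equation}
Therefore $M = H^*_{S^1}(Z)$. In particular multiplication by $t$ is injective, so \eqref{eq:Gysin} gives $H^*(Z) = M/tM$.
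\end{proof}

In the language of \cite{HT17}, the pair $(Z,S^1)$ is therefore \textbf{GKM-compatible} with $(G/B,T)$: its fixed set is $Z \cap (G/B)^T$, and its equivariant cohomology is free and injects into that of the fixed set. Its Betti numbers are
\begin{equation}\label{eq:Betti}
b_j := \dim H^{2j}(Z) = \#\{w \in \J : \ell(f(w)) = j\}.
\end{equation}

\subsection{Playing pinball}

The basis is now in hand, and it remains to identify it as an outcome of the game. We recall the rules of \textbf{upper-triangular Betti pinball} \cite[Section 3.1]{HT17}. The board is the Hasse diagram of $W$, and the target is $(b_0,\ldots,b_d)$, where $b_d$ is the last nonzero Betti number. One ball starts at each element of $\J$, and the balls are released in a total order $\prec$ refining Bruhat order. A released ball moves down edges without walls until no such edge is available. Once the ball from $w$ has stopped, walls are placed on all edges leading down to
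\begin{enumerate}
\item[(i)] an element $u \leq w$ (this includes the slot where the ball stopped), or
\item[(ii)] an element of length $j \leq d$, if $b_j$ balls have stopped at length $j$.
\end{enumerate}
The game is \textbf{successful} if exactly $b_j$ balls stop at length $j$, for each $j$.

\begin{proposition}\label{prop:pinball}
Suppose in addition that
\begin{enumerate}
\item[(C)] $f(\J)$ is a union of Bruhat intervals $[e,v]$ whose top elements $v$ all have the same length $d$.
\end{enumerate}
Then for every choice of $\prec$ there is a successful game in which the ball from $w$ stops at $f(w)$, for all $w \in \J$.
\end{proposition}

\begin{proof}
By (B) we have $f(w) \leq w$, and $f(w) \leq f(w')$ implies $w \leq w'$. Assume that the balls before $w$ have stopped as claimed. Choose a saturated chain from $w$ down to $f(w)$, and let $u$ lie on it. If $u \leq w'$ with $w' \in \J$, then $w \leq w'$ by (B); so $u$ is not walled off by (i). If $\ell(u) \leq d$, then (C) gives an element $f(w') \geq f(w)$ of length $\ell(u)$. As $w' \geq w$, the ball from $w'$ has not yet stopped; so by \eqref{eq:Betti}, $u$ is not walled off by (ii). Thus the ball can roll to $f(w)$. Each element strictly below $f(w)$ has the form $f(w')$ with $w' < w$, and is walled off by (i). So the ball stops at $f(w)$. The game is successful by \eqref{eq:Betti}.
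\end{proof}

\section{Example: Peterson varieties}\label{sec:Peterson}

\subsection{The cells of the Peterson variety}

Choose nonzero $E_\alpha \in \g_\alpha$ for $\alpha \in \Delta$, and put $N_J = \sum_{\alpha \in J} E_\alpha$ for $J \subseteq \Delta$. With $\mathfrak{b}$ the Lie algebra of $B$, the \textbf{Peterson variety} is
\[
\Y = \Big\{ gB \in G/B : \Ad(g^{-1})N_\Delta \in \mathfrak{b} \oplus \bigoplus_{\alpha \in \Delta} \g_{-\alpha} \Big\}.
\]
It is closed, and it is $S^1$-stable because $S^1$ rescales $N_\Delta$.

Let $\Phi_J^+$ be the set of positive roots in the span of $J$. Let $W_J$ be the subgroup generated by the reflections in $J$, and let $w_J$ be its longest element. Recall that $w_J$ is an involution, that $w_J(J) = -J$, and that the positive roots which $w_J$ makes negative are exactly those in $\Phi_J^+$.

The list of nonempty cells in the next lemma goes back to Peterson (see \cite[Proposition 6.2]{LR}, and compare \cite[Lemma 5.7]{HT17}). For the description by centralizers, compare \cite[Section 6]{Bal17} and \cite[Appendix A]{GMS}.

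\begin{lemma}\label{lemma:cells}
\begin{enumerate}
\item If $\Y \cap \cell_w$ is nonempty, then $w = w_J$ for some $J \subseteq \Delta$.
\item In the coordinates \eqref{eq:coordinates}, the set $\Y \cap \cell_{w_J}$ is the linear space $\{x \in \n_{w_J} : [x,N_J] = 0\}$. Its dimension is at least $|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x \in \n_w$, expand $e^{\ad x}N_\Delta$ as a sum of root vectors. By definition, $\exp(-x)wB$ lies in $\Y$ if and only if
\begin{equation}\label{eq:membership}
w^{-1}\beta \in \Phi^+ \cup (-\Delta) \quad \text{for every root $\beta$ occurring in } e^{\ad x}N_\Delta.
\end{equation}

(1) Since $\ad x$ raises heights, every simple root occurs. So if \eqref{eq:membership} holds, then $w^{-1}\Delta$ consists of $-J$, for some $J \subseteq \Delta$, together with some positive roots. The latter lie outside $\Phi_J^+$ because $w^{-1}\Delta$ is linearly independent. Hence $w_Jw^{-1}\Delta \subseteq \Phi^+$, which forces $w = w_J$.

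(2) For $w = w_J$, the positive roots which \eqref{eq:membership} forbids are those in $\Phi_J^+ \setminus J$. Their root spaces span a subspace $\m$ of codimension $|J|$ in $\n_{w_J} = \bigoplus_{\beta \in \Phi_J^+}\g_\beta$, and $\m$ contains all brackets of elements of $\n_{w_J}$. Write
\[
e^{\ad x}N_\Delta = N_J + (e^{\ad x}-1)N_J + e^{\ad x}N_{\Delta \setminus J}.
\]
No forbidden root occurs in the first or last term, and the middle term lies in $\m$. So \eqref{eq:membership} says that
\[
0 = (e^{\ad x}-1)N_J = \Big(1 + \frac{\ad x}{2!} + \frac{(\ad x)^2}{3!} + \cdots\Big)[x,N_J].
\]
The operator in parentheses is unipotent, so this is equivalent to $[x,N_J] = 0$. Finally, $x \mapsto [x,N_J]$ is a linear map $\n_{w_J} \to \m$, so its kernel has dimension at least $|J|$.
\end{proof}

\subsection{The $S^1$-equivariant cohomology in all Lie types}

For $J = \{\alpha_{i_1},\ldots,\alpha_{i_k}\}$ with $i_1 < \cdots < i_k$, put $v_J = s_{i_1}\cdots s_{i_k}$. This word is reduced, since its letters are distinct.

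\begin{theorem}\label{theorem:Peterson}
Let $\Y$ be the Peterson variety in any Lie type. The classes $\{p_{v_J}\}_{J \subseteq \Delta}$ form an $H^*_{S^1}(\pt;\F)$-module basis of $H^*_{S^1}(\Y;\F)$, and $p_{v_J}(w_K) \neq 0$ exactly when $J \subseteq K$. The assignment $w_J \mapsto v_J$ is an outcome of a successful game of upper-triangular Betti pinball, whose targets are the Betti numbers $\dim H^{2j}(\Y;\F) = \binom{r}{j}$ for $0 \leq j \leq r$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:cells} we have $\J = \{w_J : J \subseteq \Delta\}$, and $f(w_J) = v_J$ satisfies (A). The interval $[e,w_K]$ is $W_K$, so each of $v_J \leq w_K$ and $w_J \leq w_K$ is equivalent to $J \subseteq K$. This is (B). The $v_J$ are the subwords of $v_\Delta$, so $f(\J) = [e,v_\Delta]$. This is (C). Now apply Lemma~\ref{lemma:values} and Propositions~\ref{prop:basis} and~\ref{prop:pinball}.
\end{proof}

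\begin{remark}
Equality holds throughout \eqref{eq:count}, so we learn at the end that $\Y \cap \cell_{w_J}$ has dimension exactly $|J|$. Also, the order of the factors of $v_J$ was used only for \textup{(C)}. Hence any choice of one Coxeter element from each $W_J$ gives a basis, as was proved in \cite{GMS}.
\end{remark}

\section{Example: subregular Springer varieties in type $A$}\label{sec:Springer}

\subsection{A pinball basis}

Let $G = GL_n(\C)$ with $n \geq 2$, let $B$ be the upper-triangular subgroup, and let $S^1$ consist of the matrices $\mathrm{diag}(z^n,\ldots,z^2,z)$ with $|z|=1$. Let $N$ be the nilpotent Jordan matrix of type $(n-1,1)$, so that $Ne_1 = Ne_n = 0$ and $Ne_j = e_{j-1}$ for $1<j<n$. The \textbf{subregular Springer variety} $\Spr$ consists of the flags $V_\bullet$ in $\C^n$ with $NV_j \subseteq V_j$ for all $j$. It is $S^1$-stable because $S^1$ rescales $N$. Put $u_i = s_{n-1}s_{n-2}\cdots s_i$ for $1 \leq i<n$, and $u_n = e$.

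\begin{theorem}\label{theorem:Springer}
The classes $p_e, p_{s_1},\ldots,p_{s_{n-1}}$ form an $H^*_{S^1}(\pt;\F)$-module basis of $H^*_{S^1}(\Spr;\F)$. The assignment $u_n \mapsto e$ and $u_i \mapsto s_i$ for $i<n$ is an outcome of a successful game of upper-triangular Betti pinball.
\end{theorem}

\begin{proof}
Put $L_j = \langle e_1,\ldots,e_j\rangle$. The only $N$-stable subspaces of the hyperplane $L_{n-1}$ are the $L_j$. Given $V_\bullet \in \Spr$, let $i$ be minimal with $V_i \not\subseteq L_{n-1}$. Intersecting the flag with $L_{n-1}$ shows that
\[
V_j = L_j \quad (j<i), \qquad V_j = L_{j-1} + \C\xi \quad (j \geq i)
\]
for a unique $\xi \in e_n + \langle e_i,\ldots,e_{n-1}\rangle$. The flags of this form make up the Schubert cell $\cell_{u_i}$. Such a flag is $N$-stable exactly when $N\xi \in L_{i-1}$, which for $i<n$ means $\xi \in e_n + \C e_i$. So $\J = \{u_1,\ldots,u_n\}$, and $\Spr \cap \cell_{u_i}$ is an affine line for $i<n$ and a point for $i=n$. This gives (A) for the stated assignment. For $i<n$, each of $s_i \leq u_k$ and $u_i \leq u_k$ is equivalent to $k \leq i$, which gives (B). Condition (C) holds with $d=1$. Apply Propositions~\ref{prop:basis} and~\ref{prop:pinball}.
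\end{proof}

\subsection{Lifting the Springer action}

Take $\F = \C$. The \textbf{Kostant--Kumar action} \cite{KK86} of $S_n$ on $H^*_{S^1}(G/B)$ is the degree-preserving $\C[t]$-linear action given by $(u\cdot\sigma)(w) = \sigma(wu)$. Springer's representation on $H^*(\Spr)$ is trivial in degree $0$, and in degree $2$ it is the reflection representation $\C^n/\C(1,\ldots,1)$ \cite{GP92}. To compare the two we use the classical description of the action as a permutation of Chern classes (see \cite{GP92}, and \cite{AH16} for another torus), in place of the character computation in \cite{HT17}. Set $\sigma_{s_0} = \sigma_{s_n} = 0$, and likewise for $p_{s_0}$ and $p_{s_n}$.

\begin{corollary}\label{corollary:lift}
The Kostant--Kumar action induces a $\C[t]$-linear action of $S_n$ on $H^*_{S^1}(\Spr)$ which fixes $p_e$ and satisfies
\[
s_i\cdot p_{s_j} = p_{s_j} \quad (i \neq j), \qquad s_j\cdot p_{s_j} = t\,p_e - p_{s_j} + p_{s_{j-1}} + p_{s_{j+1}}.
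\]
Setting $t=0$ gives a graded representation on $H^*(\Spr)$ isomorphic to Springer's.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:basis} with $Z = G/B$ and $f$ the identity, the $\sigma_v$ are a basis of $H^*_{S^1}(G/B)$, and classes on $G/B$ are determined by their values at the fixed points. The submodule generated in degrees at most $2$ is $S_n$-stable and has basis $\sigma_e,\sigma_{s_1},\ldots,\sigma_{s_{n-1}}$. By Theorem~\ref{theorem:Springer} it restricts isomorphically onto $H^*_{S^1}(\Spr)$. We transport the action along this isomorphism.

Since $\height(w\alpha_j) = w(j+1)-w(j)$, the rule \eqref{eq:recursion} gives $\sigma_{s_j}(w) = \sum_{k \leq j}(w(k)-k)\,t$. Thus $y_k := \sigma_{s_k} - \sigma_{s_{k-1}} + kt$ has values $y_k(w) = w(k)\,t$ for $1 \leq k \leq n$, and so $u\cdot y_k = y_{u(k)}$. The formulas follow from $\sigma_{s_j} = y_1 + \cdots + y_j - \binom{j+1}{2}t$. Modulo $t$, the $y_k$ have sum zero and span the $(n-1)$-dimensional space $H^2(\Spr)$. This space is therefore the reflection representation, and $H^0(\Spr)$ is trivial.
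\end{proof}

\end{document}
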